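\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of posterior contraction\\ for mixtures of finite mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guha, Ho and Nguyen showed that, under a mixture of finite mixtures prior, the posterior recovers the number of components and contracts to the true mixing measure at the rate $(\log n/n)^{1/2}$. We derive both conclusions from a single martingale argument, with no entropy bounds, Kullback--Leibler neighborhoods or prior mass estimates. One of the four original assumptions is not needed, and the contraction holds almost surely. Like the original proof, which uses Doob's theorem, ours leaves out a null set of true mixing measures. We show by counterexample that the theorem is false without this exception. We also give a short proof of the companion theorem on the Merge-Truncate-Merge algorithm.
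\end{abstract}

\section{Introduction}

A finite mixture describes a population through a few latent subpopulations. Anyone who interprets a fitted mixture needs to know (I) whether the number of subpopulations is learned from the data, and (II) how fast their weights and parameters are learned. A standard Bayesian model puts a prior on the number of components \cite{Nobile,RG,MH} and is known as the mixture of finite mixtures (MFM). The first main result of Guha, Ho and Nguyen \cite[Theorem 3.1]{GHN} answers both questions for this model under first-order identifiability, with no upper bound on the number of components. Our purpose is to give an elementary proof of that theorem.

\subsection{The argument}

The proof in \cite{GHN} treats the two questions separately, using Doob's theorem for (I) and the general theory of contraction rates for (II). We use the martingale for both. Among the mixing measures that fit the empirical distribution to within $(\log n/n)^{1/2}$, let $\Ccal_n$ consist of those with the fewest atoms. Whatever the truth is, it eventually belongs to $\Ccal_n$. Martingale convergence then forces the posterior probability of $\Ccal_n$ to tend to one. All members of $\Ccal_n$ have the same number of atoms and are close to one another, which answers (I) and (II) together. Apart from basic measure theory, the only results quoted are Hoeffding's inequality and L\'evy's upward theorem.

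\subsection{Further remarks}

The statement in \cite{GHN} does not say for which true mixing measures $G_0$ it holds. Both of its parts are deduced there using Doob's theorem, so they are established for prior-almost every $G_0$. We prove the theorem in this sense. The version for \emph{every} $G_0$ is false, and Proposition~\ref{prop:counter} gives counterexamples to both parts that satisfy all the hypotheses.

The second main result of \cite{GHN} concerns the post-processing of nonparametric posteriors. We reprove it as well, with no exceptional set. The results of \cite{GHN} on misspecified models are not considered.

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:results} reviews earlier work and states the results. The two theorems are proved in Section~\ref{sec:proofs}. The appendices treat the exceptional set and are not used in those proofs.

\paragraph{Notation} We write $X_{1:n}=(X_1,\dots,X_n)$, $P_n$ for the empirical distribution, $P\phi=\int\phi\dd P$, $V$ for the total variation distance, and $\epsilon_n=(\log n/n)^{1/2}$. The symbol $\lesssim$ hides a constant that does not depend on the running index.

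\section{Preliminaries}\label{sec:prelim}

\paragraph{Mixture model} Let $\{f(\cdot|\theta):\theta\in\Theta\}$, with $\Theta\subset\mathbb{R}^d$ compact, be probability densities with respect to a $\sigma$-finite measure $\mu$. A mixing measure $G=\sum_ip_i\delta_{\theta_i}$ defines the density $p_G=\sum_ip_if(\cdot|\theta_i)$. We write $P_G$ for the corresponding law, and also for the law of an i.i.d.\ sequence drawn from it. The sets of mixing measures on $\Theta$ with exactly $k$ and at most $k$ atoms are $\Ecal_k$ and $\Ocal_k$. The data are i.i.d.\ from $P_{G_0}$, where $G_0=\sum_{i=1}^{k_0}p_i^0\delta_{\theta_i^0}\in\Ecal_{k_0}$.

\paragraph{Wasserstein distance} For $r\ge1$, $W_r(G,G')$ is the minimum of $(E\|\theta-\theta'\|^r)^{1/r}$ over all couplings of $\theta\sim G$ and $\theta'\sim G'$.

\paragraph{Identifiability and smoothness} The kernel is \emph{first-order identifiable} if, for any distinct $\theta_1,\dots,\theta_k\in\Theta$, the functions $f(\cdot|\theta_i)$ and the coordinates of $\nabla_\theta f(\cdot|\theta_i)$, $i\le k$, are linearly independent modulo $\mu$-null sets. It is \emph{uniformly Lipschitz up to the first order} if $\nabla_\theta f(x|\theta)$ is H\"older continuous in $\theta$, uniformly in $x$. As usual, smoothness refers to an open neighborhood of $\Theta$. We use only the consequence that each $f(x|\cdot)$ is differentiable and Lipschitz on $\Theta$, with a constant that may depend on $x$.

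\section{Posterior contraction for well-specified mixtures}\label{sec:results}

\subsection{Prior results}

Nobile \cite{Nobile} and Miller \cite{Miller} deduced consistency of the MFM posterior from Doob's theorem \cite{Doob}, for almost every $G_0$ and without a rate. To obtain the rate, \cite{GHN} adds the contraction theorem and entropy bounds of \cite{Nguyen}, the likelihood ratio inequality of \cite{WS}, the inverse bound of \cite{HN}, and a prior mass calculation. Analogues for other mixture models appear in \cite{DDN,LCZ}. Results at a fixed $G_0$ are available under further conditions on the kernel; see \cite{CR,OL} and, for Dirichlet process mixtures, \cite{Ascolani}.

Each ingredient of our proof has a precedent. Minimizing the number of components over a neighborhood of $P_n$ is Donoho's neighborhood procedure \cite{Donoho}, and related estimators attain the root-$n$ rate \cite{HK,WMN}. Distances defined by test functions are studied in \cite{WMN}. Lemma~\ref{lem:inverse} adapts the compactness argument of \cite{Chen,HN}. The martingale step is Doob's idea, combined with the dominated convergence argument for conditional expectations of Blackwell and Dubins \cite{BD}. Related extensions of Doob's theorem are in \cite{LPW,Kleijn}. What we add is the observation that, applied to the shrinking random sets $\Ccal_n$, this step makes the contraction theory unnecessary.

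\subsection{Optimal contraction under the MFM prior}

Fix $\gamma>0$. The MFM prior $\Pi$ is the law of $G=\sum_{i=1}^Kp_i\delta_{\theta_i}$, where $K\sim q_K$ and, given $K=k$, independently,
\[
(p_1,\dots,p_k)\sim\mathrm{Dirichlet}(\gamma/k,\dots,\gamma/k),\qquad \theta_1,\dots,\theta_k\overset{iid}{\sim}H .
\]
The assumptions of \cite{GHN} are as follows.
\begin{itemize}
\item[(P.1)] $\Theta$ is compact, and $f$ is first-order identifiable and uniformly Lipschitz up to the first order.
\item[(P.2)] $H$ has a Lebesgue density that is bounded away from zero on $\Theta$.
\item[(P.3)] $\int p_{G_0}^2/p_G\dd\mu$ is bounded over $G$ in a $W_1$-neighborhood of $G_0$ in $\Ocal_{k_0}$.
\item[(P.4)] $q_K(k)>0$ for all $k\ge1$.
\end{itemize}
Under (P.2) and (P.4), $K$ is almost surely the number of atoms of $G$, and for each $k$ the weights and atoms have a positive density. A subset of $\Ecal_k$ is therefore $\Pi$-null exactly when its parameters form a Lebesgue null set. ``Almost every $G_0$'' has either meaning.

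\begin{theorem}\label{thm:main}
Assume (P.1), (P.2) and (P.4). For every $k_0\ge1$ and almost every $G_0\in\Ecal_{k_0}$ there is a constant $C$ such that, $P_{G_0}$-almost surely,
\begin{itemize}
\item[(a)] $\Pi(K=k_0\mid X_{1:n})\to1$;
\item[(b)] $\Pi\big(W_1(G,G_0)\le C(\log n/n)^{1/2}\mid X_{1:n}\big)\to1$.
\end{itemize}
\end{theorem}

The proof is in Section~\ref{sec:proofmain}. Compared with \cite[Theorem 3.1]{GHN}, assumption (P.3) is dropped, and (b) holds almost surely rather than in probability. The Dirichlet form of the prior plays no role.

\subsection{The exceptional set}

The null set in Theorem~\ref{thm:main} cannot be removed.

\begin{proposition}\label{prop:counter}
Each of the following occurs in a model satisfying (P.1)--(P.4), with $H$ uniform on $\Theta\subset\mathbb{R}$ and $G_0=\delta_0$.
\begin{itemize}
\item[(i)] The kernel is $N(\theta,1)$, and along a subsequence both $\Pi(K=1\mid X_{1:n})$ and $\Pi(W_1(G,G_0)<n^{-1/3}\mid X_{1:n})$ tend to zero in probability.
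\item[(ii)] $\Theta=[-1/4,1/4]$, the kernel is smooth in $\theta$ with values in $[1/2,3/2]$, and almost surely $\liminf_n\Pi(K=1\mid X_{1:n})=0$.
\end{itemize}
\end{proposition}

Example (i) uses a parameter space that is thin near $0$. Example (ii) shows that a regular kernel and an interior true parameter still do not guarantee (a). Both are proved in Appendix~\ref{app:counter}. We do not determine the exceptional set for a given kernel.

One part of the argument in \cite{GHN} is carried out at a fixed $G_0$, namely the contraction conditional on $K=k_0$. It rests on a polynomial lower bound for the prior mass of Kullback--Leibler neighborhoods, which implies \eqref{eq:mass} below by Pinsker's inequality. This part also has a short proof, given in Appendix~\ref{app:fixed}.

\begin{proposition}\label{prop:fixed}
Assume (P.1), (P.2) and (P.4), and put $\Pi_0=\Pi(\cdot\mid K=k_0)$. Let $G_0\in\Ecal_{k_0}$ satisfy, for some $A>0$ and all small $t>0$,
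\begin{equation}\label{eq:mass}
\Pi_0\big(V(P_G,P_{G_0})\le t\big)\ge t^A .
\end{equation}
Then (b) holds at $G_0$ with $\Pi_0$ in place of $\Pi$. In particular, (a) implies (b) at $G_0$.
\end{proposition}

\subsection{Post-processing of nonparametric posteriors}

The Merge-Truncate-Merge algorithm of \cite{GHN} takes a discrete measure $G$ on $\Theta$, a scale $\omega>0$, and constants $c>0$ and $r\ge1$.
\begin{enumerate}
\item List the atoms by sampling without replacement, with probabilities proportional to their weights. Go through the list. If an atom is within $\omega$ of an earlier surviving atom, delete it and give its mass to the first such atom.
\item Write the result as $\sum_jq_j\delta_{\psi_j}$ with $q_1\ge q_2\ge\cdots$. Discard $\psi_j$ if $q_j\le(c\omega)^r$, or if $q_j\|\psi_j-\psi_l\|^r\le(c\omega)^r$ for some retained $\psi_l$ with $l<j$.
\item Give the mass of each discarded atom to the nearest retained atom. Return the resulting measure $\widetilde G$ and its number of atoms $\tilde k$.
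\end{enumerate}
The pseudocode in \cite{GHN} does not say which eligible atom receives the mass in the first step. Our proof also works if the nearest one is used.

\begin{theorem}[{\cite[Theorem 3.2]{GHN}}]\label{thm:mtm}
Let $G_0\in\Ecal_{k_0}$ and $\omega_n\to0$. Consider any posterior on discrete measures such that $\Pi(W_r(G,G_0)\le\delta\omega_n\mid X_{1:n})\to1$ in $P_{G_0}$-probability for all $\delta>0$. Apply the algorithm to a posterior draw, with $\omega=\omega_n$ and any $c>0$. Then, for all $\delta>0$,
\[
\Pi\big(\tilde k=k_0,\ W_r(\widetilde G,G_0)\le\delta\omega_n\mid X_{1:n}\big)\to1\quad\text{in $P_{G_0}$-probability},
\]
where $\Pi$ includes the randomness of the algorithm.
\end{theorem}

The proof is in Section~\ref{sec:proofmtm}. Its estimate for the random ordering is the one in \cite{GHN}. The rest is shortened by following each atom through a single optimal coupling.

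\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

\subsubsection{A distance between mixtures}

Let $L(x)$ be the sum of $1$, $\sup_{\theta\in\Theta}f(x|\theta)$ and the Lipschitz constant of $f(x|\cdot)$ on $\Theta$. Since $\mu$ is $\sigma$-finite, there is a function $w>0$ with $L^2w\le1$ and $\int L^2w\dd\mu<\infty$. Take a dense sequence $(t_j)$ in $\Theta$, and define
\[
\phi_j=w\,f(\cdot|t_j),\qquad \rho(P,Q)=\sup_{j\ge1}\frac{|P\phi_j-Q\phi_j|}{j}.
\]
Then $\rho$ is a pseudometric and $0\le\phi_j\le1$. Hoeffding's inequality \cite{Hoeffding} says that the mean of $n$ i.i.d.\ variables in $[0,1]$ deviates from its expectation by more than $s$ with probability at most $2e^{-2ns^2}$. Hence, for every $G$, $M\ge1$ and $n\ge2$,
\begin{equation}\label{eq:hoeffding}
P_G\big(\rho(P_n,P_G)>M\epsilon_n\big)\le2\sum_{j\ge1}n^{-2j^2M^2}\le4n^{-2M^2}.
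\end{equation}

\begin{lemma}\label{lem:inverse}
For each $G_0\in\Ecal_k$ there is $c_0>0$ such that $\rho(P_G,P_{G_0})\ge c_0W_1(G,G_0)$ for all $G\in\Ocal_k$.
\end{lemma}

\begin{proof}
Suppose that $\rho(P_{G_m},P_{G_0})/W_1(G_m,G_0)\to0$ for some $G_m\in\Ocal_k\setminus\{G_0\}$. Describe $G_m$ by a vector $\xi_m$ of $k$ weights and $k$ atoms, allowing zero weights. Along a subsequence, $\xi_m$ converges to a vector $\xi=(p_i,\theta_i)_{i\le k}$, which describes some $G_\infty$. Put
\[
u_m=\frac{p_{G_m}-p_{G_0}}{r_m},\qquad
r_m=\begin{cases}1&\text{if }G_\infty\ne G_0,\\ \|\xi_m-\xi\|&\text{if }G_\infty=G_0.\end{cases}
\]
In both cases $W_1(G_m,G_0)\lesssim r_m$ and $|u_m|\lesssim L$. In the first case, $u_m$ converges pointwise to $u=p_{G_\infty}-p_{G_0}$. In the second, the $\theta_i$ are distinct and the $p_i$ are positive. Along a further subsequence, $(\xi_m-\xi)/r_m$ tends to a unit vector $(a_i,b_i)_{i\le k}$, and $u_m$ converges pointwise to
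\[
u=\sum_{i=1}^k\big\{a_if(\cdot|\theta_i)+p_i\,b_i^\top\nabla_\theta f(\cdot|\theta_i)\big\}.
\]
In either case, first-order identifiability shows that $u$ is not zero almost everywhere.

We now take three limits, each dominated by a multiple of $L^2w$. First, $|\int u_m\phi_j\dd\mu|\le j\rho(P_{G_m},P_{G_0})/r_m\to0$, so $\int uf(\cdot|t_j)w\dd\mu=0$ for all $j$. Second, by density, $\int uf(\cdot|t)w\dd\mu=0$ for all $t\in\Theta$. Each $u_m$ is a linear combination of the functions $f(\cdot|t)$, so $\int uu_mw\dd\mu=0$. Third, letting $m\to\infty$ gives $\int u^2w\dd\mu=0$, a contradiction.
\end{proof}

\subsubsection{The martingale argument}

Say that a finitely supported $G$ \emph{fits} at time $n$ if $\rho(P_n,P_G)\le\epsilon_n$. Let $\Ccal_n$ be the set of measures that fit and have the fewest atoms among those that fit. The relation $G\in\Ccal_n$ is jointly measurable in $G$ and $X_{1:n}$, because $\rho(P_n,P_G)$ is continuous in $G$ on each compact set $\Ocal_k$.

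\paragraph{Step 1: The truth eventually lies in $\Ccal_n$.} Fix any $k$ and any $G_0\in\Ecal_k$. By \eqref{eq:hoeffding} and the Borel--Cantelli lemma, $P_{G_0}$-almost surely $G_0$ fits for all large $n$. If $G_0$ and $G\in\Ocal_k$ both fit, then Lemma~\ref{lem:inverse} gives
\begin{equation}\label{eq:close}
W_1(G,G_0)\le2\epsilon_n/c_0 .
\end{equation}
The compact set $\Ocal_{k-1}$ (empty if $k=1$) does not contain $G_0$, so it is at positive $W_1$-distance from $G_0$. For large $n$, therefore, none of its members fits, and $G_0\in\Ccal_n$.

\paragraph{Step 2: The posterior concentrates on $\Ccal_n$.} Let $\Pb$ be the joint law of $G\sim\Pi$ and a sequence $X_1,X_2,\dots$ drawn from $P_G$. Put $\Fcal_n=\sigma(X_{1:n})$ and $\Fcal_\infty=\sigma(X_1,X_2,\dots)$. By Step 1, the events
\[
E_m=\{G\in\Ccal_n\text{ for all }n\ge m\}
\]
increase to an event of $\Pb$-probability one. For $n\ge m$, $\Pb$-almost surely,
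\[
\Pi(\Ccal_n\mid X_{1:n})=\Pb(G\in\Ccal_n\mid\Fcal_n)\ge\Pb(E_m\mid\Fcal_n).
\]
By L\'evy's upward theorem, the right side converges almost surely to $\Pb(E_m\mid\Fcal_\infty)$ as $n\to\infty$. This limit increases to one as $m\to\infty$. Thus $\Pi(\Ccal_n\mid X_{1:n})\to1$, $\Pb$-almost surely. By Fubini's theorem, the same convergence holds $P_{G_0}$-almost surely for $\Pi$-almost every $G_0$.

\paragraph{Step 3: Conclusion.} Fix such a $G_0\in\Ecal_{k_0}$. By Step 1, almost surely $G_0\in\Ccal_n$ for all large $n$. Every $G\in\Ccal_n$ then has exactly $k_0$ atoms and satisfies \eqref{eq:close}. So Step 2 gives (a), and also (b) with $C=2/c_0$. \qed

\subsection{Proof of Theorem~\ref{thm:mtm}}\label{sec:proofmtm}

Put $p=\min_ip_i^0$, and fix $\eta>0$ with $\eta<\min(1/8,p/2)$ and $6\eta^2\le c$. It suffices to prove the following claim for all small enough $\omega$, since we may then let $n\to\infty$ and afterwards $\eta\to0$.

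\begin{quote}
If $W_r(G,G_0)\le\eta^2\omega$, then with probability at least $1-2k_0\eta/p$ the algorithm returns $\tilde k=k_0$ and $W_r(\widetilde G,G_0)\le3\eta\omega$.
\end{quote}

We take $\omega$ so small that the atoms of $G_0$ are more than $2\omega$ apart. Let $(\theta,\theta^0)$ be an optimal coupling of $G$ and $G_0$, and put $e=\|\theta-\theta^0\|$, so that $Ee^r\le(\eta^2\omega)^r$.

\paragraph{Step 1: Leaders.} Let $B_i$ be the closed ball of radius $\eta\omega$ about $\theta_i^0$, and let $B_0$ be the complement of the union of these balls. By Markov's inequality, $e>\eta\omega$ has probability at most $\eta$. So $G(B_0)\le\eta$, and $G(B_i)\ge p/2$ for $i\ge1$. The list reaches $B_0$ before $B_i$ with probability $G(B_0)/(G(B_0)+G(B_i))\le2\eta/p$. We work on the event that this happens for no $i$, and call the first atom listed in $B_i$ its \emph{leader}.

Only atoms of the other balls precede this leader. Hence it survives the first merge, and it absorbs every atom within $\omega/4$ of $\theta_i^0$. Let $\theta'$ denote the survivor that receives $\theta$, so that $\|\theta'-\theta\|\le\omega$, and let $\lambda$ be the leader of the ball about $\theta^0$. If $e\le\omega/4$, then $\theta'=\lambda$. Otherwise $\|\theta'-\lambda\|\le\omega+e+\eta\omega\le6e$. Thus in all cases
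\begin{equation}\label{eq:leader}
\|\theta'-\lambda\|\le6e .
\end{equation}

\paragraph{Step 2: Exactly the leaders are retained.} Each leader has mass at least $p/2$, while the other survivors have total mass at most $\eta<p/2$. So the leaders come first in the order by mass. Their masses and mutual distances stay bounded below as $\omega\to0$, so all of them are retained when $\omega$ is small. Let $\psi$ be any other survivor, with mass $q$ and at distance $s$ from the nearest leader. By \eqref{eq:leader},
\[
qs^r\le E\|\theta'-\lambda\|^r\le(6\eta^2\omega)^r\le(c\omega)^r .
\]
Therefore $\psi$ is discarded, and $\tilde k=k_0$.

\paragraph{Step 3: The distance to $G_0$.} The output $\widetilde G$ is the law of the leader $\tilde\theta$ nearest to $\theta'$. By \eqref{eq:leader},
\[
\|\tilde\theta-\theta^0\|\le2\|\theta'-\lambda\|+\|\lambda-\theta^0\|\le12e+\eta\omega .
\]
Minkowski's inequality gives $W_r(\widetilde G,G_0)\le12\eta^2\omega+\eta\omega\le3\eta\omega$. \qed

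\appendix

\section{Proof of Proposition~\ref{prop:fixed}}\label{app:fixed}

We use Le Cam's comparison with a local prior predictive law; see \cite[Section 2]{Kleijn}. Let $Y_n=\Pi_0(\rho(P_n,P_G)>M\epsilon_n\mid X_{1:n})$. If $V(P_G,P_{G_0})\le n^{-3}$, then $E_{G_0}Y_n\le n^{-2}+E_GY_n$. Average over these $G$, and apply \eqref{eq:mass} and \eqref{eq:hoeffding}. For large $n$ this gives
\[
E_{G_0}Y_n\le n^{-2}+n^{3A}\int E_GY_n\dd\Pi_0(G)\le n^{-2}+4n^{3A-2M^2}.
\]
For large $M$ the bound is summable, so $Y_n\to0$ almost surely. Also $\rho(P_n,P_{G_0})\le\epsilon_n$ eventually. Lemma~\ref{lem:inverse} now gives the claim with $C=(M+1)/c_0$. \qed

\section{Proof of Proposition~\ref{prop:counter}}\label{app:counter}

Take any $q_K$ that satisfies (P.4) and has a finite mean. Write $\ell_n(G)=\prod_{i\le n}p_G(X_i)/p_{G_0}(X_i)$. In both examples we choose a sequence $t_j\downarrow0$ and put
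\[
I_j=\{\theta:t_j\le|\theta|\le2t_j\},\qquad
B_j=\{K=2,\ \theta_1\in[t_j,2t_j],\ \theta_2\in[-2t_j,-t_j]\}.
\]
On $B_j$, let $u=p_1\theta_1+p_2\theta_2$. Given $\theta_1$ and $\theta_2$, each value $|u|\le t_j/2$ corresponds to some $p_1\in[1/6,5/6]$, where the Beta density is bounded below. Hence there is $a>0$, independent of $j$, such that
\begin{equation}\label{eq:density}
\Pi(B_j,\ u\in J)\ge a\,t_j|J|\quad\text{for every interval }J\subset[-t_j/2,t_j/2].
\end{equation}

\subsection{Part (i)}

Let $t_j=2^{-4^j}$ and $\Theta=\{0\}\cup\bigcup_{j\ge1}I_j$. The Gaussian kernel satisfies (P.1) and (P.3). Write $t=t_j$, take $n=t^{-3}$, and let $j\to\infty$.

By \eqref{eq:density}, the set $B=B_j\cap\{|u|\le t^2\}$ has $\Pi(B)\gtrsim t^3$. Uniformly over $G\in B$,
\[
\int p_G^2/p_{G_0}\dd\mu=\iint e^{\theta\theta'}\dd G(\theta)\dd G(\theta')=1+O(t^4),
\]
so $E_{G_0}(\ell_n(G)-1)^2=O(t)$. Thus $\int\ell_n\dd\Pi\ge\Pi(B)/2\gtrsim t^3$ with probability tending to one.

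Let $D$ be the set of $G$ with an atom in $(-t,t)$. Then $E_{G_0}\int_D\ell_n\dd\Pi=\Pi(D)\lesssim t_{j+1}=t^4$, so $\Pi(D\mid X_{1:n})\to0$ in probability. Outside $D$ we have $W_1(G,\delta_0)\ge t=n^{-1/3}$, which proves the second assertion.

With probability tending to one, $|\sum_{i\le n}X_i|\le nt/4$. In that case $\ell_n(\delta_\theta)\le e^{-nt^2/4}=o(t^3)$ uniformly over $|\theta|\ge t$. So the posterior probability of $\{K=1\}\setminus D$ also tends to zero, which proves the first assertion. \qed

\subsection{Part (ii)}

\paragraph{The kernel.} Let $t_j=8^{-j}$. By summing bump functions, choose a smooth function $s$ with $|s(\theta)|\le|\theta|$ that equals a constant $s_j>0$ on each $I_j$. Let $\kappa$ be a smooth function with $0<\kappa(\theta)\le\theta^2$ for $\theta\ne0$. Such a function can be made smaller on each $I_j$ than any prescribed positive number, and we prescribe these numbers below. For $x=(x',x'',v)\in[-1/2,1/2]^3$, put $y=\operatorname{sign}x'$, $z=\operatorname{sign}x''$ and
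\[
f(x|\theta)=1+\theta\{y+s(\theta)z\}+\kappa(\theta)\sin((1+\theta)v).
\]
This is a Lebesgue density, and $|\theta|/2\le|f-1|\le3|\theta|/2$ on $\Theta$. Its second derivative in $\theta$ is bounded. So (P.3) and the uniform Lipschitz property hold.

For distinct $\theta_i\in\Theta$, the functions $1$, $\sin((1+\theta_i)v)$ and $v\cos((1+\theta_i)v)$ of $v$ are linearly independent. Since $\kappa>0$ away from $0$, a linear relation among kernels and their first derivatives can involve only $\theta=0$. There $f=1$ and $\partial_\theta f=y$, which are linearly independent. Thus (P.1) holds.

Under $G_0$ the data are uniform on the cube, whatever $\kappa$ is. Put $S_n=\sum_{i\le n}y_i$ and $T_n=\sum_{i\le n}z_i$. We use the bounds $h-h^2\le\log(1+h)\le h-h^2/4$ for $|h|\le1/2$.

\paragraph{One component.} For all $\theta\in\Theta$,
\[
\log\ell_n(\delta_\theta)\le\theta S_n+\theta^2\Big(|T_n|+\sup_{t\in\Theta}\Big|\sum_{i\le n}\sin((1+t)v_i)\Big|\Big)-\frac{n\theta^2}{16}.
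\]
The term in parentheses is almost surely $o(n)$, by the uniform law of large numbers. So $\log\ell_n(\delta_\theta)\le\theta S_n-n\theta^2/32$ for all large $n$. Integrating over $\theta$, we find a constant $C$ such that almost surely, for all large $n$ with $|S_n|\le\sqrt n$,
\begin{equation}\label{eq:one}
\int_{\{K=1\}}\ell_n\dd\Pi\le C/\sqrt n .
\end{equation}

\paragraph{Two components.} Choose $M_j\ge1$ with $at_je^{M_j-17}\ge j$. By the central limit theorem, the event
\[
A_{j,n}=\{|S_n|\le\sqrt n,\ s_jT_n\ge M_j\sqrt n\}
\]
has a positive limiting probability as $n\to\infty$. It therefore occurs infinitely often with positive probability, and so almost surely by the Hewitt--Savage zero-one law. Choose $N_j$ such that, with probability at least $1-2^{-j}$, it occurs for some $n\in[16t_j^{-2},N_j]$. These choices do not involve $\kappa$. We now require $\kappa\le1/(4N_j)$ on $I_j$.

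For $G\in B_j$ we then have $p_G\ge\{1-1/(2N_j)\}\{1+u(y+s_jz)\}$. If $n\le N_j$, it follows that
\[
\ell_n(G)\ge\tfrac12\exp\{u(S_n+s_jT_n)-4nu^2\}.
\]
On $A_{j,n}$ this is at least $e^{M_j-17}/2$ whenever $1\le u\sqrt n\le2$. If also $n\ge16t_j^{-2}$, then \eqref{eq:density} gives
\[
\int_{B_j}\ell_n\dd\Pi\ge\frac{j}{2\sqrt n}.
\]
Combine this with \eqref{eq:one} and the Borel--Cantelli lemma. Almost surely, for every large $j$ there is an $n\ge16t_j^{-2}$ with $\Pi(K=1\mid X_{1:n})\le2C/j$. \qed

\end{document}
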